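\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainresult}{Main Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\allowdisplaybreaks

\begin{document}

\title[Integral ISS of unbounded bilinear systems]{A characterization of integral input-to-state stability for unbounded bilinear control systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
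We prove that a bilinear system with unbounded control operators on a separable complex Banach space is integral input-to-state stable if and only if its semigroup is exponentially stable and it is locally well-posed for inputs from some Orlicz space. The bilinear term need not be admissible. We also give criteria in arbitrary Banach spaces and determine the possible gains. A cross-diffusion system shows that the Orlicz space cannot be replaced by $L^\infty$: it is input-to-state stable, but not integral input-to-state stable.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with \emph{input-to-state stability (ISS)} of evolution equations, a property introduced for ODEs by Sontag \cite{Son89}; see \cite{MP} for the infinite-dimensional theory. ISS bounds the state $x$ by a decaying function of the initial value plus a function of the supremum norm of the input $u$. Bilinear systems such as $\dot x=-x+ux$ rarely have this property. For them the appropriate notion is \emph{integral ISS},
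\[
\|x(t)\|\le\beta(\|x_0\|,t)+\theta\left(\int_0^t\mu(\|u(s)\|)\dd s\right),\qquad t\ge0,
\]
with comparison functions $\beta$, $\theta$, $\mu$. Sontag \cite{Son98} proved that a finite-dimensional bilinear system is integral ISS exactly if it is exponentially stable for zero input. Mironchenko and Ito \cite{MI} extended this equivalence to Banach spaces, for bounded control operators.

Unbounded control operators were treated by Hosfeld, Jacob and Schwenninger \cite{HJS}, who introduced the class
\begin{equation}\label{sys}\tag{$\Sigma$}
\dot x(t)=Ax(t)+B_1F(x(t),u_1(t))+B_2u_2(t),\qquad x(0)=x_0.
\end{equation}
Their main theorem \cite[Thm.~2.9]{HJS} says that \ref{sys} is integral ISS if the linear systems $\dot x=Ax+B_iu$, $i=1,2$, are integral ISS. By \cite{JNPS}, this hypothesis means that the semigroup is exponentially stable and that $B_1$, $B_2$ are admissible with respect to Orlicz spaces. Recently, Arora, Preu{\ss}ler and Schwenninger \cite{APS}, building on \cite{PS}, proved that ISS and integral ISS coincide for linear systems. As they point out, it is therefore enough that the two linear systems are ISS. To our knowledge this is the best criterion available so far. It is not a necessary one, because admissibility tests $B_1$ against all inputs, while $B_1$ only acts along trajectories.

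Here we remove the assumption on $B_1$ and recover an equivalence.

\begin{mainresult}[Theorem \ref{thm:main}]
Let $F$ be complex bilinear and let $X$ be separable. System \ref{sys} is integral ISS if and only if the semigroup generated by $A$ is exponentially stable and \ref{sys} is locally well-posed for inputs in some Orlicz spaces $E_\Phi$ and $E_\Psi$. In this case there are $C,c,\omega>0$ such that
\[
\|x(t)\|\le C\exp\left(\int_0^t\Phi(c\|u_1(s)\|)\dd s\right)\left(\e^{-\omega t}\|x_0\|+\|u_2\|_{E_\Psi(0,t)}\right).
\]
\end{mainresult}

Local well-posedness refers to existence and uniqueness only, see Definition \ref{def:wp}. No estimate is assumed. Without separability, we characterize integral ISS by a local bound and by an estimate for the Volterra series. The proof first extracts a bound from well-posedness by a category argument. It then shows that the solution depends holomorphically on the input, although no fixed point argument is available. The Schwarz lemma turns the bound into a perturbation estimate.

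One might hope that the Main Result holds with well-posedness for bounded inputs, as it does for linear systems by \cite{APS}. We disprove this in Section \ref{sec:cross} by a parabolic system on a Hilbert space which is ISS but not integral ISS. Hence the theorem of \cite{APS} does not extend to bilinear systems, cf.\ \cite[Open Problem~3.22]{MP}. Further examples show that neither linearity of $F$ in $x$ nor complex linearity in $u_1$ can be dropped. Real inputs are nevertheless covered if $A$ has maximal regularity (Theorem \ref{thm:real}). For the nonlinear maps $F$ allowed in \cite{HJS}, we keep the hypothesis of \cite{APS} and strengthen the conclusion (Corollary \ref{cor:general}).

\section{Integral input-to-state stability for bilinear systems}

\subsection{System class and notions}\label{sec:class}

We work in the setting of \cite{HJS}, that is,
\begin{itemize}
\item $X$, $\bar X$, $U_1$, $U_2$ are complex Banach spaces, and the inputs $u_1$, $u_2$ are locally integrable with values in $U_1$, $U_2$;
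\item $A$ generates a $C_0$-semigroup $(T(t))_{t\ge0}$ on $X$, whose extension to the extrapolation space $X_{-1}$ is $(T_{-1}(t))_{t\ge0}$, with generator $A_{-1}\in L(X,X_{-1})$;
\item $B_1\in L(\bar X,X_{-1})$ and $B_2\in L(U_2,X_{-1})$;
\item $F:X\times U_1\to\bar X$ maps pairs of measurable functions to measurable functions and satisfies $\|F(x,u)\|\le m\|x\|\|u\|$. Moreover, $\|F(x,u)-F(\tilde x,u)\|\le L_r\|u\|\|x-\tilde x\|$ for $\|x\|,\|\tilde x\|\le r$.
\end{itemize}
We call $F$ \emph{bilinear} if it is complex linear in each variable, and \emph{real bilinear} if it is complex linear in $x$ and real linear in $u$. Let $\omega_0$ be the supremum of all $\omega\in\R$ for which $\e^{\omega t}\|T(t)\|$ is bounded. Exponential stability means $\omega_0>0$.

A \emph{mild solution} on $[0,t_1]$ is a function $x\in C([0,t_1];X)$ with
\begin{equation}\label{mild}
x(t)=T(t)x_0+\int_0^tT_{-1}(t-s)\big[B_1F(x(s),u_1(s))+B_2u_2(s)\big]\dd s .
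\end{equation}
By \cite[Prop.~3.1.16]{ABHN}, applied in $X_{-1}$, this is equivalent to
\begin{equation}\label{integrated}
x(t)=x_0+\int_0^t\big[A_{-1}x(s)+B_1F(x(s),u_1(s))+B_2u_2(s)\big]\dd s .
\end{equation}
In particular, solutions can be restricted, shifted and concatenated. The system has the \emph{uniqueness property} if, for bounded inputs, two mild solutions on the same interval with the same initial value agree. It is \emph{forward complete} if it has a unique global mild solution for every $x_0$ and all bounded inputs. Forward completeness implies the uniqueness property, as every solution can then be continued.

As usual, $\K$ consists of the continuous, strictly increasing functions on $[0,\infty)$ that vanish at $0$, and $\K_\infty$ of the unbounded ones among them. A function $\beta$ is in $\mathcal{KL}$ if it is of class $\K$ in the first variable and decreases continuously to $0$ in the second.

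\begin{definition}
A forward complete system \ref{sys} is \emph{integral ISS} if there are $\beta\in\mathcal{KL}$, $\theta_1,\theta_2\in\K_\infty$ and \emph{gains} $\mu_1,\mu_2\in\K$ such that
\[
\|x(t)\|\le\beta(\|x_0\|,t)+\sum_{i=1}^2\theta_i\left(\int_0^t\mu_i(\|u_i(s)\|)\dd s\right)
\]
for all $t\ge0$, $x_0\in X$ and bounded inputs. It is \emph{ISS} if this holds with both integrals replaced by $\|u_i\|_{L^\infty(0,t)}$, and \emph{(integral ISS, ISS)} if it holds with only the second one replaced.
\end{definition}

In the following, $\Phi$ and $\Psi$ are Young functions and $\|\cdot\|_{\Phi,I}$ is the norm of the Orlicz space $E_\Phi(I;U)$, see the Appendix. A \emph{step function} is constant on each of finitely many intervals.

\begin{definition}\label{def:wp}
System \ref{sys} is \emph{locally $(\Phi,\Psi)$-well-posed} if the following holds for all $x_0\in X$, $u_1\in E_\Phi(0,1;U_1)$ and $u_2\in E_\Psi(0,1;U_2)$.
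\begin{enumerate}[label=(\roman*)]
\item There is a mild solution on $[0,t_1]$ for some $t_1\in(0,1]$, which may depend on $x_0$, $u_1$, $u_2$.
\item If $u_1,u_2$ are bounded on $(\varepsilon,1)$ for every $\varepsilon>0$, then there is at most one mild solution on each interval $[0,t]\subset[0,1]$.
\end{enumerate}
\end{definition}

Note that (ii) implies the uniqueness property.

An operator $B\in L(U,X_{-1})$ is \emph{$Z$-admissible}, where $Z=L^\infty$ or $Z=E_\Phi$, if $\int_0^tT_{-1}(t-s)Bu(s)\dd s\in X$ for all $t>0$ and $u\in Z(0,t;U)$. The norm of this integral is then at most $C_t\|u\|_{Z}$, with $C_t$ non-decreasing in $t$. The next results are needed only for Corollary \ref{cor:general} and for the comparison in Theorem \ref{thm:cross}(iv).

\begin{proposition}\label{prop:known}
\begin{enumerate}[label=(\roman*)]
\item \textup{\cite[Thm.~1.1]{APS}} Every $L^\infty$-admissible operator is $E_\Phi$-admissible for some $\Phi$. If $\dot x=Ax+Bu$ is ISS, then $\omega_0>0$ and $B$ is $L^\infty$-admissible.
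\item \textup{\cite[Lem.~2.8]{HJS}} If $B_1$ is $E_\Phi$-admissible and $B_2$ is $E_\Psi$-admissible, then \ref{sys} has a unique maximal mild solution for all inputs in $E_\Phi\times E_\Psi$. If its interval of existence is bounded, then the solution is unbounded.
\end{enumerate}
\end{proposition}

For real bilinear $F$ it is convenient to make the system homogeneous. Let $Y=X\times\C$ and $V=U_1\times U_2$, both with the sum norm, and $Y_{-1}=X_{-1}\times\C$. For $v=(v_1,v_2)\in V$ define $L_v\in L(Y,Y_{-1})$ by
\[
L_v(x,\alpha)=\big(A_{-1}x+B_1F(x,v_1)+\alpha B_2v_2,\;0\big).
\]
For $u=(u_1,u_2)$ we put $|u|_I=\|u_1\|_{\Phi,I}+\|u_2\|_{\Psi,I}$ and consider
\begin{equation}\label{hom}
y(t)=y_0+\int_0^tL_{u(s)}y(s)\dd s,\qquad y\in C([0,t_1];Y).
\end{equation}
By \eqref{integrated}, the solutions with $y_0=(x_0,\alpha)$ are the pairs $(x,\alpha)$, where $x$ is a mild solution of \ref{sys} for the inputs $u_1$ and $\alpha u_2$. The set of pairs $(u,y)$ satisfying \eqref{hom} is closed in $L^1(0,t_1;V)\times C([0,t_1];Y)$.

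Assume the uniqueness property and let $u$ be bounded. If \eqref{hom} is solvable on $[0,t]$ for every $y_0$, we say that \emph{$S_u(t)$ is defined} and set $S_u(t)y_0=y(t)$. The closed graph theorem gives $S_u(t)\in L(Y)$. Whenever the operators below are defined, linearity shows that the mild solution of \ref{sys} is $x=x'+x''$, where, for any $\alpha>0$,
\begin{equation}\label{split}
(x'(t),0)=S_{(u_1,0)}(t)(x_0,0),\qquad (x''(t),\alpha)=S_{(u_1,u_2/\alpha)}(t)(0,\alpha).
\end{equation}

\subsection{Main results}

Our goal is the estimate
\begin{equation}\label{exp}
\begin{aligned}
\|x(t)\|&\le Cg(0,t)\|x_0\|+C\sup_{0\le s\le t}g(s,t)\|u_2\|_{\Psi,(s,t)},\\
g(s,t)&=\exp\left(-\omega(t-s)+\int_s^t\Phi(c\|u_1(r)\|)\dd r\right).
\end{aligned}
\end{equation}
We say that \emph{\eqref{exp} holds with rate $\omega$} if there are $C,c>0$ such that it is valid for all mild solutions with bounded inputs. The first proposition reduces \eqref{exp} to estimates for small $u_1$ on a fixed time interval. It applies to every $F$ from Section \ref{sec:class}.

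\begin{proposition}\label{prop:global}
\begin{enumerate}[label=(\roman*)]
\item Let $\omega,\tau,\delta>0$ and $K\ge2$. Suppose that every mild solution on $[0,t]$, $t\le\tau$, with bounded inputs and $\|u_1\|_{\Phi,(0,t)}\le\delta$ satisfies
\begin{align}
\|x(t)\|&\le K\|x_0\|+K\|u_2\|_{\Psi,(0,t)},\label{one1}\\
\|x(t)\|&\le\tfrac12\e^{-\omega\tau}\|x_0\|+K\|u_2\|_{\Psi,(0,t)}\quad\text{if }t=\tau.\label{one2}
\end{align}
Then \eqref{exp} holds with rate $\omega$.
\item Suppose that for every $\tau>0$ there are $\delta_\tau,C_\tau>0$ such that every mild solution on $[0,t]$, $t\le\tau$, with bounded inputs and $\|u_1\|_{\Phi,(0,t)}\le\delta_\tau$ satisfies
\begin{equation}\label{pert}
\|x(t)-T(t)x_0\|\le C_\tau\big(\|u_1\|_{\Phi,(0,t)}\|x_0\|+\|u_2\|_{\Psi,(0,t)}\big).
\end{equation}
Then \eqref{exp} holds with every rate $\omega\in(0,\omega_0)$.
\item Let \ref{sys} be forward complete and let \eqref{exp} hold with a rate $\omega>0$. Then \ref{sys} is integral ISS and (integral ISS, ISS), with $\mu_1=\Phi(c\,\cdot)$. Moreover, there is $C'>0$ such that $\Phi(c\|u_1\|_{L^\infty})\le\omega/2$ implies
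\begin{equation}\label{small}
\|x(t)\|\le C\e^{-\omega t/2}\|x_0\|+C'\|u_2\|_{L^\infty(0,t)}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Put $\ell=\omega\tau+\ln(2K)\ge1$ and $c=\ell/\delta$. By convexity, $\Phi(cr)\ge\ell\,\Phi(r/\delta)$. Let $x$ be a solution on $[0,t]$ with bounded inputs. Set $t_0=0$, and let $t_{k+1}$ be the largest number in $[t_k,\min\{t,t_k+\tau\}]$ with
\[
I_k:=\int_{t_k}^{t_{k+1}}\Phi(\|u_1(s)\|/\delta)\dd s\le1 .
\]
As $u_1$ is bounded, $t_n=t$ for a first index $n$. On each $(t_k,t_{k+1})$ the $E_\Phi$-norm of $u_1$ is at most $\delta$. Write $g_k=g(t_k,t_{k+1})$ and $b_k=\|u_2\|_{\Psi,(t_k,t_{k+1})}$. Since $g_k\ge\e^{-\omega\tau}$, we always have $K\le\frac12\e^\ell g_k$.

If $k<n-1$, then $t_{k+1}-t_k=\tau$ or $I_k=1$. In the first case we use \eqref{one2}. In the second case $g_k\ge\e^{\ell-\omega\tau}=2K$, and we use \eqref{one1}. Either way,
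\[
\|x(t_{k+1})\|\le\tfrac12g_k\big(\|x(t_k)\|+\e^\ell b_k\big).
\]
For $k=n-1$, \eqref{one1} gives this inequality with an additional factor $\e^\ell$. Hence
\[
\|x(t)\|\le\e^\ell g(0,t)\|x_0\|+\e^{2\ell}\sum_{k=0}^{n-1}2^{k-n}g(t_k,t)b_k ,
\]
which implies \eqref{exp} with $C=\e^{2\ell}$.

(ii) Choose $\tau$ with $\|T(\tau)\|\le\frac14\e^{-\omega\tau}$, and then $\delta\le\delta_\tau$ with $C_\tau\delta\le\frac14\e^{-\omega\tau}$. Now (i) applies for large $K$.

(iii) Let $h=\exp\big(\int_0^t\Phi(c\|u_1(s)\|)\dd s\big)-1$ and $b=\sup_{s\le t}\e^{-\omega(t-s)}\|u_2\|_{\Psi,(s,t)}$. Then
\[
\|x(t)\|\le C(1+h)\big(\e^{-\omega t}\|x_0\|+b\big)\le C\big(\e^{-\omega t}(\|x_0\|+\|x_0\|^2)+h^2+b+b^2\big).
\]
Estimating $b$ by \eqref{app2} gives integral ISS, and estimating it by \eqref{app1} gives (integral ISS, ISS). If $\Phi(c\|u_1\|_{L^\infty})\le\omega/2$, then $g(s,t)\le\e^{-\omega(t-s)/2}$, and \eqref{small} follows from \eqref{exp} and \eqref{app1}.
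\end{proof}

Integral ISS together with ISS for small inputs, as in \eqref{small}, is the \emph{strong integral ISS} property of Chaillet, Angeli and Ito \cite{CAI}.

For linear systems, existence of solutions implies a bound by the closed graph theorem \cite{Weiss}. For nonlinear systems the implication fails \cite[Ex.~2]{MW}. We show that it remains true in the bilinear case.

\begin{lemma}\label{lem:baire}
Let $F$ be real bilinear, let $X$ be separable and let \ref{sys} be locally $(\Phi,\Psi)$-well-posed. Then $S_u(t)$ is defined for all step functions $u$ and all $t\ge0$. Moreover, there are $\tau,\delta,K>0$ such that $\|S_u(t)\|\le K$ whenever $t\le\tau$, $u$ is bounded, $|u|_{(0,t)}\le\delta$ and $S_u(t)$ is defined.
\end{lemma}

\begin{proof}
For constant $u$, let $Z_k$ be the Banach space of all solutions of \eqref{hom} on $[0,1/k]$, with arbitrary $y_0$. The ranges of the operators $Z_k\to Y$, $y\mapsto y(0)$, cover $Y$. One of the ranges is not meagre, so it equals $Y$ by the open mapping theorem. The first assertion follows by concatenation.

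Suppose that the second assertion is false. Then there are $h_n\in(0,2^{-n}]$ and bounded inputs $w_n$ on $(0,h_n)$ such that $|w_n|_{(0,h_n)}\le2^{-n}$ and the operators $P_n=S_{w_n}(h_n)$ satisfy $\|P_n\|\ge n$, for $n=1,2,\dots$. Extend $w_n$ by zero. For $a$ in the compact metrizable space $\Omega=\{0,1\}^\N$ let
\[
t_n(a)=\sum_{j\ge n}a_jh_j\le2^{1-n},\qquad u^a=\sum_{n\ge1}a_nw_n(\cdot-t_{n+1}(a)).
\]
Thus the selected pieces are placed without gaps and can accumulate only at time $0$. The series converges in $E_\Phi\times E_\Psi$, uniformly in $a$, and $u^a$ is bounded on each $(\varepsilon,1)$. Since translations are continuous on $L^1$, the map $a\mapsto u^a$ is continuous into $L^1(0,1;V)$.

Fix $y_0\in Y$. Let $\Omega_k$ be the set of all $a$ for which \eqref{hom}, with input $u^a$ and initial value $y_0$, has a solution on $[0,1/k]$ that is bounded by $k$. These sets cover $\Omega$. Each of them is the projection of a closed subset of the Polish space $\Omega\times C([0,1/k];Y)$, and therefore has the Baire property \cite[Thm.~21.6]{Kechris}. Hence some $\Omega_k$ is comeagre in a cylinder $Z$ obtained by prescribing the first $n_0$ coordinates. We may assume $2^{-n_0}\le1/k$.

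The maps that flip a given finite set of coordinates beyond $n_0$ form a countable group of homeomorphisms of $Z$. So there is $a\in Z$ whose entire orbit under this group lies in $\Omega_k$. Let $y$ be the solution for $u^a$. Given $n_0<n<l$, define $b\in\Omega_k$ by
\[
b_n=1,\qquad b_j=0\ \text{ for }n<j<l,\qquad b_j=a_j\ \text{ otherwise}.
\]
The input $u^b$ equals $u^a$ on $(0,t_l(a))$, and continues with $w_n$ until the time $t_n(b)\le1/k$. By uniqueness, the solution for $u^b$ takes the value $P_ny(t_l(a))$ at that time. Thus $\|P_ny(t_l(a))\|\le k$. Letting $l\to\infty$, we obtain $\|P_ny_0\|\le k$ for all $n>n_0$. As $y_0$ was arbitrary, the uniform boundedness principle contradicts $\|P_n\|\ge n$.
\end{proof}

The next lemma is the only place where complex linearity in the input is essential. Holomorphy of the resolvents near $v=0$ comes from a Neumann series, and the task is to propagate it. The renorming below is familiar from switched systems, see e.g.\ \cite{HS}. The continuation in steps of fixed size is modelled on the perturbation theorem for dissipative operators \cite[Thm.~III.2.7]{EN}. We identify $v\in V$ with the constant input.

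\begin{lemma}\label{lem:hol}
Let $F$ be bilinear and let \ref{sys} have the uniqueness property. Suppose that for every $R>0$ there are $M_R,\omega_R\ge1$ such that $S_u(t)$ is defined and $\|S_u(t)\|\le M_R\e^{\omega_Rt}$ for all $t\ge0$ and all step functions with $\|u\|_{L^\infty}\le R$. Then, for every $t\ge 0$, the map $v\mapsto S_v(t)$ is holomorphic on every finite-dimensional subspace $V_0$ of $V$.
\end{lemma}

\begin{proof}
Fix $R$ and give $Y$ the equivalent norm $\sup\e^{-\omega_Rt}\|S_u(t)y\|$, where the supremum is over $t\ge0$ and the step functions with $\|u\|_{L^\infty}\le R$. For $\|v\|\le R$, the $C_0$-semigroup $S_v$ then satisfies $\|S_v(t)\|\le\e^{\omega_Rt}$. Denote its generator by $A_v$. Differentiating \eqref{hom} at $t=0$ shows that $A_vy=L_vy$ for $y\in D(A_v)$.

Fix $\lambda>\omega_R$ and put $R_v=(\lambda-A_v)^{-1}$. If $L_vy=\lambda y$, then $\e^{\lambda t}y$ solves \eqref{hom}, so it equals $S_v(t)y$, which forces $y=0$. Consequently,
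\begin{equation}\label{res}
R_vy\ \text{ is the only }\eta\in Y\text{ with }(\lambda-L_v)\eta=y\qquad(\|v\|\le R).
\end{equation}
The operator $\lambda-L_0:Y\to Y_{-1}$ is an isomorphism. We have
\[
(\lambda-L_0)^{-1}(\lambda-L_v)=I-H(v),
\]
where $H:V\to L(Y)$ is complex linear, and $\|H(v)\|\le h\|v\|$ for some $h>0$. Hence $R_v=(I-H(v))^{-1}R_0$ is holomorphic near $v=0$. Let $O_r=\{v\in V_0:\|v\|<r\}$, and let $r\in(0,R]$ be maximal such that $v\mapsto R_v$ is holomorphic on $O_r$. We claim that $r=R$.

Put $q=1/(8+8hR)$ and fix $w\in V_0$ with $\|w\|\le R$. The operators $J_k=k(k+\lambda-A_w)^{-1}$ are contractions that converge strongly to $I$, and $(\lambda-A_w)J_k=k(I-J_k)$. For $v\in O_r$ consider, on $D(A_v)$,
\[
G_k(v)=(1-q)(\lambda-A_v)+qk(I-J_k).
\]
With $\varepsilon=(1-q)(\lambda-\omega_R)$, the operator $(1-q)(\lambda-A_v)+qk$ has an inverse of norm at most $1/(\varepsilon+qk)$. Since $\|qkJ_k\|\le qk$, a Neumann series shows that $G_k(v)$ is invertible with $\|G_k(v)^{-1}\|\le1/\varepsilon$. Moreover,
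\[
G_k(v)^{-1}=R_v\big[(1-q)I+qk(I-J_k)R_v\big]^{-1}
\]
is holomorphic on $O_r$.

Fix $y\in Y$ and write $\bar v=(1-q)v+qw$, $\eta_k=G_k(v)^{-1}y$ and $\eta=R_{\bar v}y$. By definition,
\[
(1-q)(\lambda-L_v)\eta_k+q(\lambda-L_w)J_k\eta_k=y=(\lambda-L_{\bar v})\eta .
\]
As $L_{\bar v}=(1-q)L_v+qL_w$, applying $(\lambda-L_0)^{-1}$ leads to
\[
(I-H(\bar v))(\eta_k-\eta)=q(I-H(w))(I-J_k)\eta_k .
\]
Here $q\|I-H(w)\|\le\frac18$. If in addition $\|v\|<1/(8h)$, then $\|H(\bar v)\|\le\frac14$, and so
\[
\tfrac34\|\eta_k-\eta\|\le\tfrac18\big(2\|\eta_k-\eta\|+\|(I-J_k)\eta\|\big).
\]
Therefore $\eta_k\to\eta$ for these $v$.

The functions $v\mapsto\eta_k(v)$ are holomorphic and uniformly bounded on $O_r$, and they converge near $0$. By Vitali's theorem \cite[Thm.~A.5]{ABHN}, applied on the complex lines through $0$, they converge on all of $O_r$. The limit $\eta_\infty$ is holomorphic. The equation $(\lambda-L_{\bar v})\eta_\infty(v)=y$ holds near $0$, hence on $O_r$ by the identity theorem. By \eqref{res}, $\eta_\infty(v)=R_{\bar v}y$. Since strong holomorphy implies holomorphy in norm, the resolvent is holomorphic on $qw+(1-q)O_r$. The union of these sets over $\|w\|\le R$ is $O_{qR+(1-q)r}$. By maximality, $r=R$.

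Finally, for $t>0$ we have $S_v(t)y=\lim_{n}(I-\frac tnA_v)^{-n}y$ by \cite[Cor.~III.5.5]{EN}. For large $n$ the terms are holomorphic and uniformly bounded on $O_R$. So the limit is holomorphic on $O_R$, and $R$ was arbitrary.
\end{proof}

For bilinear $F$, the \emph{Volterra terms} of \ref{sys} are the $X_{-1}$-valued functions
\begin{align*}
x^{(0)}(t)&=T(t)x_0+\int_0^tT_{-1}(t-s)B_2u_2(s)\dd s,\\
x^{(n+1)}(t)&=\int_0^tT_{-1}(t-s)B_1F(x^{(n)}(s),u_1(s))\dd s,
\end{align*}
where $x^{(n+1)}$ is defined provided that $x^{(n)}$ is continuous in $X$.

\begin{theorem}\label{thm:main}
Let $F$ be bilinear. Suppose that $(T(t))_{t\ge0}$ is exponentially stable and that \ref{sys} has the uniqueness property. For Young functions $\Phi,\Psi$ the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item There are $\tau,\delta,K>0$ such that, for $\|x_0\|\le1$ and all step functions $u$ with $|u|_{(0,\tau)}\le\delta$, there is a mild solution on $[0,\tau]$ that is bounded by $K$.
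\item There is $C>0$ such that, for all $x_0$ and all step functions $u$, the Volterra terms belong to $C([0,1];X)$ and
\[
\|x^{(n)}\|_{C([0,1];X)}\le C^{n+1}\|u_1\|_{\Phi,(0,1)}^n\big(\|x_0\|+\|u_2\|_{\Psi,(0,1)}\big),\qquad n\ge0 .
\]
\item \ref{sys} is forward complete and \eqref{exp} holds with every rate $\omega\in(0,\omega_0)$.
\end{enumerate}
They imply the next condition, and are equivalent to it if $X$ is separable.
\begin{enumerate}[label=(\alph*),start=4]
\item \ref{sys} is locally $(\Phi,\Psi)$-well-posed.
\end{enumerate}
A system \ref{sys} with bilinear $F$ is integral ISS if and only if it satisfies the two suppositions above and (a)--(c) hold for some $\Phi$ and $\Psi$. More precisely, it is then integral ISS with a gain $\mu_1=\Phi(c\,\cdot)$ for some $c>0$ exactly for those $\Phi$ for which (a)--(c) hold with some $\Psi$.
\end{theorem}

\begin{proof}
We assume (a) in the first three steps.

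\textbf{STEP I.} \emph{Bounds and holomorphy.} If $|u|_{(0,\tau)}\le\delta$, then the same is true for $(u_1,\alpha u_2)$ with $|\alpha|\le1$. Thus (a) shows that $S_u(t)$ is defined and $\|S_u(t)\|\le K+1$ for such step functions and $t\le\tau$. By \eqref{app1}, a step function bounded by $R$ has $|u|_I\le\delta$ on every interval $I$ whose length is below a threshold depending only on $R$. Concatenation now gives the hypothesis of Lemma \ref{lem:hol}. It also shows that for \emph{every} $\tau>0$ there is $K_\tau$ with
\begin{equation}\label{bound}
\|S_u(t)\|\le K_\tau\qquad\text{for }t\le\tau\text{ and step functions with }|u|_{(0,\tau)}\le\delta .
\end{equation}
If $u$ and $w$ are step functions, then $S_{u+zw}(t)$ is a finite product of operators of the form $S_{v+zv'}(s)$ with $v,v'\in V$. By Lemma \ref{lem:hol} it is an entire function of $z$.

\textbf{STEP II.} \emph{The perturbation estimate.} Fix $\tau>0$ and take all input norms over $(0,\tau)$. Let $u\ne\tilde u$ be step functions with $|u|,|\tilde u|\le\delta/4$. For $t\le\tau$, the entire function $z\mapsto S_{u+z(\tilde u-u)}(t)$ is bounded by $K_\tau$ on the disc of radius $3\delta/(4|u-\tilde u|)>1$. The Schwarz lemma yields
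\begin{equation}\label{lip}
\|S_{\tilde u}(t)-S_u(t)\|\le\frac{3K_\tau}{\delta}\,|\tilde u-u| .
\end{equation}
Now let $u\in E_\Phi\times E_\Psi$ with $|u|<\delta/4$, and approximate $u$ by step functions. By \eqref{lip}, the corresponding solutions converge uniformly on $[0,\tau]$. Their limit solves \eqref{hom} for $u$. In particular, if $u$ is bounded, then $S_u(t)$ is defined and
\[
\|S_u(t)-S_0(t)\|\le\frac{3K_\tau}{\delta}\,|u| .
\]
Let $u_1,u_2$ be bounded with $\|u_1\|_\Phi\le\delta/10$. We apply this inequality to both terms in \eqref{split}, with $\alpha=10\|u_2\|_\Psi/\delta$ (if $u_2=0$, then $x''=0$). Since $S_0(t)(x_0,\alpha)=(T(t)x_0,\alpha)$, we get
\[
\|x(t)-T(t)x_0\|\le\frac{3K_\tau}{\delta}\big(\|u_1\|_\Phi\|x_0\|+2\|u_2\|_\Psi\big).
\]
Inputs given on $(0,t)$ can be extended by zero, so this proves \eqref{pert}.

\textbf{STEP III.} \emph{(a) implies (b), (c) and (d).} For inputs in $E_\Phi\times E_\Psi$, any bounded interval splits into finitely many intervals $I$ with $|u|_I<\delta/4$. By Step II, a solution exists on the whole interval. In particular, \ref{sys} is forward complete, and (c) follows from Proposition \ref{prop:global}(ii).

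For (d) it remains to check uniqueness. The difference $d$ of two solutions is a solution with $x_0=0$ and $u_2=0$. If $u_1\in E_\Phi(0,1;U_1)$ is bounded on each $(\varepsilon,1)$, then \eqref{exp}, applied from the initial time $\varepsilon$, gives
\[
\|d(t)\|\le C\exp\left(\int_0^1\Phi(c\|u_1(s)\|)\dd s\right)\|d(\varepsilon)\|,\qquad \varepsilon\le t.
\]
The integral is finite and $d(\varepsilon)\to0$ as $\varepsilon\to0$. Hence $d=0$.

For (b), let $u_1,u_2$ be step functions and let $x_z$ be the solution for the inputs $zu_1$ and $u_2$. By Step I, $z\mapsto x_z(t)$ is entire for each $t$, and $z\mapsto x_z$ is locally bounded in $C([0,1];X)$. So it is entire with values in this space \cite[Thm.~A.7]{ABHN}. Inserting its Taylor series into \eqref{mild} shows that the coefficients are the Volterra terms. By \eqref{pert}, $x_z$ is bounded by a fixed multiple of $\|x_0\|+\|u_2\|_\Psi$ if $|z|\,\|u_1\|_\Phi\le\delta/10$. Cauchy's estimates give (b).

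\textbf{STEP IV.} \emph{The remaining assertions.} If (b) holds and $|u|_{(0,1)}\le1/(2C)$, then $\sum_nx^{(n)}$ converges in $C([0,1];X)$ to a mild solution bounded by $2C(\|x_0\|+\|u_2\|_\Psi)$. This gives (a). If (c) holds and $|u|_{(0,1)}\le1/c$, then $g\le\e$ on $[0,1]$, and (a) follows again. For separable $X$, Lemma \ref{lem:baire} shows that (d) implies (a).

By Proposition \ref{prop:global}(iii), condition (c) implies integral ISS with $\mu_1=\Phi(c\,\cdot)$. Conversely, let \ref{sys} be integral ISS. Then it has the uniqueness property, and $\|T(t)\|\le\beta(1,t)\to0$ gives exponential stability. Let $\Phi$, $\Psi$ be Young functions such that $\mu_1\le\Phi(c\,\cdot)$ and $\mu_2\le\Psi(c\,\cdot)$ on $[1,\infty)$ for some $c>0$. Such functions exist by the Appendix, and if $\mu_1=\Phi(c\,\cdot)$ we can keep this $\Phi$. For bounded $u$ with $|u|_{(0,1)}\le1/c$ we get $\int_0^1\mu_i(\|u_i(s)\|)\dd s\le\mu_i(1)+1$. The integral ISS estimate now yields (a).
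\end{proof}

For general $F$ we obtain the following stronger form of \cite[Thm.~2.9]{HJS} and of its extension in \cite{APS}.

\begin{corollary}\label{cor:general}
Let $F$ be as in Section \ref{sec:class}, and let the systems $\dot x=Ax+B_iu$, $i=1,2$, be ISS. Then $B_1$ is $E_\Phi$-admissible and $B_2$ is $E_\Psi$-admissible for some $\Phi,\Psi$. For any such pair, \ref{sys} is forward complete and \eqref{exp} holds with every rate $\omega\in(0,\omega_0)$. In particular, \ref{sys} is strongly integral ISS.
\end{corollary}

\begin{proof}
The first claim is Proposition \ref{prop:known}(i). Let $C_1,C_2$ be the admissibility constants for the time $\tau$. A mild solution on $[0,t]$, $t\le\tau$, satisfies
\[
\|x-T(\cdot)x_0\|_{C([0,t];X)}\le mC_1\|u_1\|_{\Phi,(0,t)}\|x\|_{C([0,t];X)}+C_2\|u_2\|_{\Psi,(0,t)} .
\]
If $mC_1\|u_1\|_{\Phi,(0,t)}\le\frac12$, the triangle inequality and absorption give \eqref{pert}. Hence \eqref{exp} holds by Proposition \ref{prop:global}(ii). Solutions are thus bounded on bounded intervals, and they are global by Proposition \ref{prop:known}(ii).
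\end{proof}

\begin{remark}
\begin{enumerate}[label=(\arabic*)]
\item Admissibility of $B_1$ and $B_2$ implies condition (b) by induction. Conversely, (b) asks for an admissibility estimate for $B_1$ only along the Volterra terms. For $B_1=0$, Theorem \ref{thm:main} reduces to the characterization of linear systems in \cite{JNPS}.
\item The integral in \eqref{exp} cannot be replaced by a multiple of $\|u_1\|_{\Phi,(0,t)}$. Indeed, for $\dot x=-x+u_1x$, $u_1\equiv2$ and $\Phi(r)=r^2$, the solution is $\e^tx_0$, while the norm equals $2\sqrt t$. This example also contradicts the explicit bound derived in the proof of \cite[Thm.~2.9]{HJS} (arXiv version), where the dual function used before Gronwall's inequality depends on $t$. The statement of that theorem is not affected: Corollary \ref{cor:general} proves it without this bound.
\end{enumerate}
\end{remark}

If $F$ is only real bilinear, exponential stability and well-posedness do not suffice. As with the effect of small delays in \cite{Datko}, small inputs can destabilize high frequencies.

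\begin{example}\label{ex:real}
Let $X=\bar X=\ell^2(\N;\C^2)$, $U_1=\C$, $F(x,u)=(\operatorname{Re}u)x$ and $B_2=0$. Define $A$, on its maximal domain, and $B_1$ by
\[
(Ax)_n=(\mathrm{i}n+Q)x_n,\quad (B_1x)_n=nJx_n,\quad
Q=\begin{pmatrix}-1&4\\0&-1\end{pmatrix},\quad J=\begin{pmatrix}0&-2\\2&0\end{pmatrix}.
\]
The semigroup is exponentially stable, and $B_1\in L(X,X_{-1})$ because $n(\mathrm{i}n+Q)^{-1}$ is bounded. The matrix $J$ is skew-Hermitian, and the Hermitian part of $Q$ is $Q+J$, with eigenvalues $1$ and $-3$. So each block satisfies $|x_n(t)|\le\e^t|x_n(0)|$, whatever the input. Hence there is a unique global mild solution for every $u_1\in L^1_{\rm loc}$, and (a) and (d) hold for all $\Phi$, $\Psi$.

For $u_1\equiv1/n$, the $n$-th block has the matrix $\mathrm{i}n+Q+J$, and there is a solution with $\|x(t)\|=\e^t$. Integral ISS would give $\e^t\le\beta(1,t)+\theta_1(t\mu_1(1/n))$ for all $n$ and $t$. Letting $n\to\infty$ shows that this is impossible.
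\end{example}

This cannot happen for parabolic systems of the following kind. Recall that $A$ has \emph{maximal $L^p$-regularity}, $1<p<\infty$, if $f\mapsto A\int_0^{\cdot}T(\cdot-s)f(s)\dd s$ is bounded on $L^p(0,\tau;X)$ for every $\tau>0$. Generators of analytic semigroups on Hilbert spaces have this property for $p=2$ \cite{deS}.

\begin{theorem}\label{thm:real}
Let $F$ be real bilinear, let $A$ have maximal $L^p$-regularity and let \ref{sys} be forward complete. Then \ref{sys} is integral ISS if and only if $(T(t))_{t\ge0}$ is exponentially stable and, for some $\Phi,\Psi$, condition (a) of Theorem \ref{thm:main} holds with bounded inputs in place of step functions. The latter condition is satisfied if $X$ is separable and \ref{sys} is locally $(\Phi,\Psi)$-well-posed.
\end{theorem}

\begin{proof}
Necessity was shown in Step IV above, and the last assertion is Lemma \ref{lem:baire}. For sufficiency, replace $\Phi(r)$ by $\Phi(r)+r^p$. This preserves the hypothesis and ensures $\|u_1\|_{L^p}\le\|u_1\|_\Phi$. As in Step I, \eqref{bound} holds for all bounded inputs.

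Let $\tau\ge1$ and $\|u_1\|_{\Phi,(0,\tau)}\le\delta/2$, and use \eqref{split} with $\alpha=2\|u_2\|_\Psi/\delta$. For $t\le\tau$ we obtain
\[
\|x'(t)\|\le K_\tau\|x_0\|,\qquad \|x''(t)\|\le\frac{2K_\tau}{\delta}\|u_2\|_{\Psi,(0,\tau)} .
\]
This gives \eqref{one1}. With $f=A_{-1}^{-1}B_1F(x',u_1)$ we have
\[
x'(t)-T(t)x_0=A\int_0^tT(t-s)f(s)\dd s .
\]
By maximal regularity, the $L^p(0,\tau;X)$-norm of this function is at most $C_\tau\|u_1\|_\Phi\|x_0\|$. Its value at some $s\in[\tau-1,\tau]$ therefore obeys the same bound. Applying \eqref{bound} on $[s,\tau]$, we find
\[
\|x'(\tau)\|\le K_1\Big(\sup_{s\ge\tau-1}\|T(s)\|+C_\tau\|u_1\|_\Phi\Big)\|x_0\| .
\]
Given $\omega\in(0,\omega_0)$, choosing first $\tau$ large and then $\|u_1\|_\Phi$ small yields \eqref{one2}. Proposition \ref{prop:global}(i) and (iii) complete the proof.
\end{proof}

\section{Controlled cross-diffusion system}\label{sec:cross}

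Let $D$ be the negative Dirichlet Laplacian on $H=L^2(0,\pi)$, with orthonormal eigenfunctions $\varphi_n$ and eigenvalues $\lambda_n=n^2$. For $\kappa\ge1$ and a scalar input $u$ consider
\begin{equation}\label{cross}
\dot\xi(t)=-D\xi(t)+u(t)D\zeta(t),\qquad \dot\zeta(t)=-D^\kappa\zeta(t).
\end{equation}
This is \ref{sys} with $X=H\times H$, $\bar X=H$, $U_1=\C$, $B_2=0$ and
\[
A=\operatorname{diag}(-D,-D^\kappa),\qquad F((\xi,\zeta),u)=u\zeta,\qquad B_1\zeta=(D\zeta,0).
\]
The operator $A$ is self-adjoint with $A\le-I$, and $F$ is bilinear.

\begin{theorem}\label{thm:cross}
\begin{enumerate}[label=(\roman*)]
\item For every $\kappa\ge1$, System \eqref{cross} is forward complete and ISS.
\item For $\kappa=1$ it is not integral ISS.
\item For $\kappa>1$ it is integral ISS with a gain $\mu_1(r)=cr^p$, where $p=\kappa/(\kappa-1)$. Every gain satisfies $\liminf_{r\to\infty}\mu_1(r)/r^p>0$.
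\item For no $\kappa\ge1$ is there a factorization $B_1F=\tilde B\tilde F$ with $\tilde F$ as in Section \ref{sec:class} and $\tilde B$ $L^\infty$-admissible.
\end{enumerate}
\end{theorem}

By (iv), the systems in (iii) are not covered by the criteria of \cite{HJS,APS}, however the bilinear term is written.

\begin{proof}
The coefficients of a mild solution with respect to $(\varphi_n)$ are necessarily
\begin{gather*}
\zeta_n(t)=\e^{-\lambda_n^\kappa t}\zeta_n(0),\qquad \xi_n(t)=\e^{-\lambda_nt}\xi_n(0)+k_n(t)\zeta_n(0),\\
k_n(t)=\lambda_n\int_0^t\e^{-\lambda_n(t-s)-\lambda_n^\kappa s}u(s)\dd s .
\end{gather*}
In particular, solutions are unique. If the $k_n$ are uniformly bounded on an interval $[0,t_1]$, then these formulas define a continuous function by dominated convergence, and thus a mild solution.

We have $|k_n(t)|\le\lambda_nt\e^{-\lambda_nt}\|u\|_{L^\infty(0,t)}\le\e^{-t/2}\|u\|_{L^\infty(0,t)}$. Hence
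\[
\|x(t)\|\le\e^{-t/2}\big(1+\|u\|_{L^\infty(0,t)}\big)\|x_0\|\le\e^{-t/2}\big(\|x_0\|+\|x_0\|^2\big)+\|u\|_{L^\infty(0,t)}^2,
\]
which proves (i). For $\kappa>1$, H\"older's inequality gives $|k_n(t)|\le\|u\|_{L^p(0,t)}$. So Theorem \ref{thm:main} applies with $\Phi(r)=r^p$ and yields the first part of (iii).

Now let $\kappa\ge1$ and suppose that the system is integral ISS. Put $N=\e(\beta(1,0)+1)$ and $r_n=N\lambda_n^{\kappa-1}$. Take $x_0=(0,\varphi_n)$, $u\equiv r_n$ and $t=\lambda_n^{-\kappa}$. The exponent in the integral defining $k_n(t)$ is at least $-1$, so $\|x(t)\|\ge N/\e$. The integral ISS estimate forces
\[
\lambda_n^{-\kappa}\mu_1(r_n)\ge\theta_1^{-1}(1)>0\qquad\text{for all }n .
\]
For $\kappa=1$ we have $r_n=N$, and letting $n\to\infty$ proves (ii). For $\kappa>1$ we have $\lambda_n^{-\kappa}=(N/r_n)^p$. Since $r_n\to\infty$, $r_{n+1}/r_n\to1$ and $\mu_1$ is increasing, the second part of (iii) follows.

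If a factorization as in (iv) existed, $\tilde B$ would be $E_\Phi$-admissible for some $\Phi$ by Proposition \ref{prop:known}(i). For some $C$ and all $t\le1$ we would get
\[
\left\|\int_0^tT_{-1}(t-s)B_1F(x,1)\dd s\right\|\le C\|1\|_{\Phi,(0,t)}\|x\| .
\]
For $x=(0,\varphi_n)$ the left-hand side is $1-\e^{-\lambda_nt}$. Letting $n\to\infty$ and then $t\to0$ gives a contradiction.
\end{proof}

A modification shows that linearity in $x$ is needed in Theorems \ref{thm:main} and \ref{thm:real}.

\begin{example}\label{ex:nonlinear}
Let $\kappa=1$ and replace $F$ by
\[
F((\xi,\zeta),u)=u\sum_{n\ge1}\max\{|\zeta_n|-1,0\}\,\varphi_n .
\]
This map satisfies the assumptions of Section \ref{sec:class}. As $|\zeta_n(t)|\le|\zeta_n(0)|$, only finitely many modes are forced along any trajectory. Hence there is a unique global mild solution for every $u\in L^1_{\rm loc}$. For $x_0=(0,2\e\varphi_n)$ and $u\equiv N>0$ we have $\zeta_n\ge2$ on $[0,1/\lambda_n]$, and so $\xi_n(1/\lambda_n)\ge(1-\e^{-1})N$. Integral ISS would imply, as $n\to\infty$, that $(1-\e^{-1})N\le\beta(2\e,0)$ for all $N$. Thus the system is not integral ISS.
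\end{example}

\section{Conclusion}

For complex bilinear systems on separable spaces, Sontag's equivalence between integral ISS and exponential stability survives the passage to unbounded control operators, provided that the system is locally well-posed in some Orlicz space. This proviso is also necessary, and the possible Orlicz spaces determine the possible gains. Integral ISS then improves automatically to strong integral ISS, with any decay rate below $\omega_0$. The equivalence fails if Orlicz spaces are replaced by $L^\infty$ (Theorem \ref{thm:cross}), if $F$ is only real bilinear (Example \ref{ex:real}), or if $F$ is nonlinear in the state (Example \ref{ex:nonlinear}).

Two points remain open. We do not know whether separability is needed for the implication from (d) to (a) in Theorem \ref{thm:main}, nor whether analyticity can replace maximal regularity in Theorem \ref{thm:real}.

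\section{Appendix}

A \emph{Young function} is a convex, strictly increasing function $\Phi:[0,\infty)\to[0,\infty)$ such that $\Phi(r)/r$ tends to $0$ as $r\to0$ and to $\infty$ as $r\to\infty$. Every $\mu\in\K$ is dominated on $[1,\infty)$ by a Young function, for instance by $\Phi(r)=\int_0^{2r}s\mu(s)\dd s$.

For a bounded interval $I$ and a Banach space $U$, the Orlicz space $E_\Phi(I;U)$ is the closure of $L^\infty(I;U)$ among the measurable functions for which
\[
\|u\|_{\Phi,I}=\inf\left\{k>0:\int_I\Phi(\|u(s)\|/k)\dd s\le1\right\}
\]
is finite. We use the following standard facts, see \cite[Ch.~3]{KJF}. The space $E_\Phi(I;U)$ is complete, embeds continuously into $L^1(I;U)$ and contains the step functions as a dense subspace. For $u\in E_\Phi(I;U)$, the function $\Phi(c\|u(\cdot)\|)$ is integrable for every $c>0$, and $\|u\|_{\Phi,J}\to0$ as the length $|J|$ of $J\subset I$ tends to $0$. From the definition and convexity,
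\begin{equation}\label{app1}
\|u\|_{\Psi,I}\le\frac{\|u\|_{L^\infty(I)}}{\Psi^{-1}(1/|I|)}\le\frac{1+|I|}{\Psi^{-1}(1)}\,\|u\|_{L^\infty(I)} .
\end{equation}

Finally, by \cite[Prop.~2.5]{HJS} there are $\theta,\mu\in\K_\infty$, depending only on $\Psi$, such that for all $I$ and all bounded $u$
\begin{equation}\label{app2}
\|u\|_{\Psi,I}\le\theta\left(\int_I\mu(\|u(s)\|)\dd s\right).
\end{equation}
Here is a short argument. Let $a_k=2^{-k}/(1+\Psi(4^k))$ and $\mu(r)=\sum_{k\ge0}a_k\Psi(2^kr)$. The series converges locally uniformly. Write $\sigma$ for the integral in \eqref{app2}. Then $\sigma\le a_k$ implies $\|u\|_{\Psi,I}\le2^{-k}$, and convexity gives $\|u\|_{\Psi,I}\le\max\{1,\sigma/a_0\}$ in general. So $\|u\|_{\Psi,I}$ is bounded by a non-decreasing function of $\sigma$ that tends to $0$ as $\sigma\to0$. Any such function is dominated by some $\theta\in\K_\infty$.

\begin{thebibliography}{99}

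\bibitem{ABHN} W.~Arendt, C.~J.~K.~Batty, M.~Hieber and F.~Neubrander, \emph{Vector-valued Laplace Transforms and Cauchy Problems}, 2nd ed., Birkh\"auser, 2011.

\bibitem{APS} S.~Arora, P.~Preu{\ss}ler and F.~L.~Schwenninger, ISS and integral ISS coincide for linear systems with bounded inputs, arXiv:2609.40348, 2026.

\bibitem{CAI} A.~Chaillet, D.~Angeli and H.~Ito, Combining iISS and ISS with respect to small inputs: the strong iISS property, \emph{IEEE Trans. Automat. Control} 59 (2014), 2518--2524.

\bibitem{Datko} R.~Datko, Not all feedback stabilized hyperbolic systems are robust with respect to small time delays in their feedbacks, \emph{SIAM J. Control Optim.} 26 (1988), 697--713.

\bibitem{deS} L.~de~Simon, Un'applicazione della teoria degli integrali singolari allo studio delle equazioni differenziali lineari astratte del primo ordine, \emph{Rend. Sem. Mat. Univ. Padova} 34 (1964), 205--223.

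\bibitem{EN} K.-J.~Engel and R.~Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.

\bibitem{HS} F.~M.~Hante and M.~Sigalotti, Converse Lyapunov theorems for switched systems in Banach and Hilbert spaces, \emph{SIAM J. Control Optim.} 49 (2011), 752--770.

\bibitem{HJS} R.~Hosfeld, B.~Jacob and F.~L.~Schwenninger, Integral input-to-state stability of unbounded bilinear control systems, \emph{Math. Control Signals Systems} 34 (2022), 273--295; arXiv:1811.08470.

\bibitem{JNPS} B.~Jacob, R.~Nabiullin, J.~R.~Partington and F.~L.~Schwenninger, Infinite-dimensional input-to-state stability and Orlicz spaces, \emph{SIAM J. Control Optim.} 56 (2018), 868--889.

\bibitem{Kechris} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{KJF} A.~Kufner, O.~John and S.~Fu\v{c}\'{\i}k, \emph{Function Spaces}, Noordhoff, 1977.

\bibitem{MI} A.~Mironchenko and H.~Ito, Characterizations of integral input-to-state stability for bilinear systems in infinite dimensions, \emph{Math. Control Relat. Fields} 6 (2016), 447--466.

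\bibitem{MP} A.~Mironchenko and C.~Prieur, Input-to-state stability of infinite-dimensional systems: recent results and open questions, \emph{SIAM Rev.} 62 (2020), 529--614.

\bibitem{MW} A.~Mironchenko and F.~Wirth, Characterizations of input-to-state stability for infinite-dimensional systems, \emph{IEEE Trans. Automat. Control} 63 (2018), no.~6.

\bibitem{PS} P.~Preu{\ss}ler and F.~L.~Schwenninger, Implications of structured continuous maximal regularity, arXiv:2605.12121, 2026.

\bibitem{Son89} E.~D.~Sontag, Smooth stabilization implies coprime factorization, \emph{IEEE Trans. Automat. Control} 34 (1989), 435--443.

\bibitem{Son98} E.~D.~Sontag, Comments on integral variants of ISS, \emph{Systems Control Lett.} 34 (1998), 93--100.

\bibitem{Weiss} G.~Weiss, Admissibility of unbounded control operators, \emph{SIAM J. Control Optim.} 27 (1989), 527--545.

\end{thebibliography}

\end{document}
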